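# A short proof of mixed domain asymptotics for an Ornstein–Uhlenbeck process with time trend and measurement error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Huang and Ing obtained consistency, convergence rates and central limit theorems for the maximum likelihood estimators of the covariance parameters of a noisy Ornstein–Uhlenbeck process. Their results cover fixed and growing domains, and a time trend model that may be misspecified or of increasing dimension. We give a short, self-contained proof. It rests on one expansion of the score, valid on the whole parameter space, from which all three rates follow by inverting a nearly triangular $3\times3$ matrix. We also make explicit a condition on the parameter space that the original argument uses, and show that it cannot simply be dropped.

## 1. Introduction

When a stochastic process is sampled more and more densely, its covariance parameters are in general not learned at a common speed. For an Ornstein–Uhlenbeck (OU) process with covariance $\sigma^2e^{-\kappa|s-t|}$ on a bounded interval, Ying [16] proved that the maximum likelihood (ML) estimator of $\sigma^2\kappa$ converges at rate $n^{-1/2}$. Chen, Simpson and Ying [4] found that measurement error slows this to $n^{-1/4}$, while the error variance is estimated at rate $n^{-1/2}$. The same two rates arise for noisy Brownian motion; see Stein [12] and Aït-Sahalia, Mykland and Zhang [1]. Chang, Huang and Ing [3] let the interval grow, added a possibly misspecified time trend, and determined how these two features affect each estimator. Our purpose is to give a much shorter proof of their theorems.

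Their model is as follows. Fix $\delta\in[0,1)$, and put $\Delta=n^{\delta-1}$ and $s_k=k\Delta$ for $k=1,\dots,n$. The vector of observations at these points is
$$
Z=\mu_0+\eta+\epsilon ,
$$
where $\mu_0$ is the true trend, $\eta$ is a centered OU process and $\epsilon$ is independent Gaussian white noise. Thus $\eta+\epsilon\sim N(0,\Sigma(\theta_0))$, where
$$
\Sigma(\theta)=\theta_1I+\Big(\frac{\theta_2}{\theta_3}e^{-\theta_3|s_j-s_k|}\Big)_{1\le j,k\le n},
$$
and $\theta_0=(\theta_{0,1},\theta_{0,2},\theta_{0,3})'$ belongs to a compact set $\Theta\subset(0,\infty)^3$. The trend is fitted by $X\beta$, where $X$ is an $n\times(p_n+1)$ matrix of full column rank whose column space need not contain $\mu_0$. The pair $(X,\mu_0)$ may be random and is independent of $(\eta,\epsilon)$.

With $M(\theta)=X(X'\Sigma^{-1}(\theta)X)^{-1}X'\Sigma^{-1}(\theta)$, the ML estimator $\hat\theta$ maximizes over $\Theta$ the profile log-likelihood
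$$
\ell(\theta)=-\tfrac n2\log(2\pi)-\tfrac12\log\det\Sigma(\theta)-\tfrac12Z'\Sigma^{-1}(\theta)(I-M(\theta))Z .
$$
The misspecification and complexity of the trend model are measured by
$$
R(\Theta)=\max\Big\{\sup_{\theta\in\Theta}\mu_0'\Sigma^{-1}(\theta)(I-M(\theta))\mu_0,\ p_n\Big\}.
$$
Write
$$
n_1=n,\qquad n_2=n^{(1+\delta)/2},\qquad n_3=n^{\delta}.
$$
The first result is Theorem 1.1 of [3], with a preliminary rate attached.

**Theorem 1.1.** *Suppose that*
$$
R(\Theta)=O_p(n^\xi)\quad\text{for some }\xi\in[0,1). \tag{1.1}
$$
*Then $\sum_{i=1}^3n_i(\hat\theta_i-\theta_{0,i})^2=O_p(n^\xi)$. In particular, $\hat\theta_1$ is consistent, $\hat\theta_2$ is consistent if $\xi<(1+\delta)/2$, and $\hat\theta_3$ is consistent if $\xi<\delta$.*

The main theorem of [3], Theorem 2.2 below, gives sharper rates and limiting distributions. The original proof expands the log-likelihood in three layers and proves consistency one parameter at a time. It then improves the rates iteratively and treats eighteen regions of $(\delta,\xi)$. It relies on eleven lemmas, proved in a supplement. We know of no other proof.

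Three observations remove most of this work.

1. Each first derivative of $\Sigma(\theta)$ is a semidefinite matrix whose size, in the semidefinite order, changes with $\theta$ only by a bounded factor. Traces therefore have to be computed only at $\theta_0$.
2. Apart from two dimensions, the quadratic forms behind these traces are evaluated exactly by an $n$-point quadrature rule. This gives the traces up to a bounded error.
3. Without the trend, the mean of the score is linear in $\Sigma(\theta)-\Sigma(\theta_0)$. It can thus be written as a matrix times $\theta-\theta_0$ on the whole parameter space, and this matrix is nearly triangular after scaling. No iteration over rates or regions is needed.

Several ingredients are borrowed. The scales $n_i$ come from [3]. So does the use of integral norms to bound suprema, which is attributed there to Lai [8] and Chan and Ing [2], among others. Comparing Toeplitz forms through their symbols is classical (Grenander and Szegő [6]), and our matrix $P$ is the one familiar from restricted maximum likelihood (Harville [7]). Trace approximations with bounded error for a fixed ARMA spectrum go back at least to Taniguchi [14]. Our quadrature argument is a form of the known fact that a Toeplitz matrix with rational symbol differs from a twisted circulant by a matrix of bounded rank; see Tudisco, Di Fiore and Tyrtyshnikov [15].

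Among related results, Radchenko [10] studies estimators whose components converge at different rates, and Chong and Mies [5] develop likelihood theory for stationary Gaussian arrays. Fixed domain results for other covariance families are given by Tang, Zhang and Banerjee [13], Simas and Wallin [11] and Qaqish, Banerjee and Li [9]. None of these results is used below.

Section 2 states the rates and central limit theorems (CLTs). Section 3 gives a counterexample concerning the parameter space. Section 4 derives all results from three lemmas, which are proved in the Appendix.

## 2. Rates of convergence and central limit theorems

A CLT requires more of $\Theta$ than compactness, as $\Theta=\{\theta_0\}$ shows. The Taylor expansions in Sections 4.2 and 4.3 of [3] start from the likelihood equations for the consistently estimated coordinates. That is, they use the following condition without listing it as a hypothesis:

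**(C1)** For each $i$ with $n^\xi=o(n_i)$, we have $\partial\ell(\hat\theta)/\partial\theta_i=0$ with probability tending to one.

By Theorem 1.1, (C1) holds when $\theta_0$ is interior to $\Theta$ and either $\xi<\delta$ or $\Theta$ is a product of three sets. It can fail for a ball, since an inconsistent $\hat\theta_3$ may carry $\hat\theta$ to the boundary. We therefore also allow the following alternative:

**(C2)** $\Theta$ is convex and $\theta_0$ is interior to $\Theta$.

Define
$$
\gamma_1=\theta_{0,1}^{-2},\qquad \gamma_2=2^{-3/2}\theta_{0,1}^{-1/2}\theta_{0,2}^{-3/2},\qquad \gamma_3=\theta_{0,3}^{-1}.
$$
We begin with a correctly specified trend of fixed dimension, for which $\xi=0$.

**Theorem 2.1.** *Suppose that $\mu_0$ lies in the column space of $X$, that $p_n$ is fixed, and that (C1) or (C2) holds with $\xi=0$. Then*
$$
n_i^{1/2}(\hat\theta_i-\theta_{0,i})\xrightarrow{d}N(0,2/\gamma_i)
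$$
*for $i=1,2$, and also for $i=3$ if $\delta>0$.*

This is a special case of the main theorem.

**Theorem 2.2.** *Suppose that (1.1) holds, together with (C1) or (C2). Then*
$$
\hat\theta_i-\theta_{0,i}=O_p\big(n_i^{-1/2}+n^\xi/n_i\big),\qquad i=1,2,3. \tag{2.1}
$$
*For each $i$ with $n^\xi=o(n_i^{1/2})$,*
$$
n_i^{1/2}(\hat\theta_i-\theta_{0,i})\xrightarrow{d}N(0,2/\gamma_i). \tag{2.2}
$$
*The convergence in (2.2) is joint over these $i$, and the limits are independent.*

Written out, (2.1) and (2.2) give all the assertions of Theorem 2.2 of [3]:

| Estimator | Rate and CLT | Limiting variance | Slower rate |
|---|---|---|---|
| $\hat\theta_1$ | $n^{-1/2}$ if $\xi<\frac12$ | $2\theta_{0,1}^2$ | $n^{\xi-1}$ if $\frac12\le\xi<1$ |
| $\hat\theta_2$ | $n^{-(1+\delta)/4}$ if $\xi<\frac{1+\delta}4$ | $2^{5/2}\theta_{0,1}^{1/2}\theta_{0,2}^{3/2}$ | $n^{\xi-(1+\delta)/2}$ if $\frac{1+\delta}4\le\xi<\frac{1+\delta}2$ |
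| $\hat\theta_3$ | $n^{-\delta/2}$ if $\xi<\frac\delta2$ | $2\theta_{0,3}$ | $n^{\xi-\delta}$ if $\frac\delta2\le\xi<\delta$ |

## 3. A counterexample

One might hope to replace (C1) and (C2) by the assumption that $\theta_0$ is an interior point. The next example shows that both (2.1) and (2.2) would then be false. It is not needed for the theorems.

**Proposition 3.1.** *Let $\delta=1/3$, $X=(1,\dots,1)'$, $\theta_0=(1,1,4)'$ and*
$$
\Theta=\big\{\theta\in[\tfrac12,2]^2\times[2,5]:\ \theta_3\ge3-|\theta_1-1|^{1/2}\big\}.
$$
*Let the trend be a centered Gaussian process, independent of $(\eta,\epsilon)$, with covariance $e^{-|s-t|}-\frac14e^{-4|s-t|}$. Then $\theta_0$ is interior to $\Theta$ and (1.1) holds with $\xi=1/3$, but $\hat\theta_1-\theta_{0,1}$ is not $O_p(n^{-1/2})$.*

## 4. Proofs of the theorems and the proposition

Fix a closed box $B\subset(0,\infty)^3$ whose interior contains $\Theta$. Bounds are for large $n$ and are uniform over $\theta\in B$. The positive constants $c$ and $C$ may change from line to line.

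We write $\partial_i=\partial/\partial\theta_i$, and $\partial^\alpha$ for a mixed derivative of order at most five. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\preceq$ denote the operator norm, the trace norm and the semidefinite order. Put $n_{ij}=\min(n_i,n_j)$. Since $n_3=o(n_2)$ and $n_2=o(n_1)$,
$$
n_{ij}=o\big((n_in_j)^{1/2}\big)\qquad(i\ne j). \tag{4.1}
$$

With $\Sigma_0=\Sigma(\theta_0)$ and $(\sigma_1,\sigma_2,\sigma_3)=(1,1,-1)$, let
$$
S(\theta)=\Sigma_0^{-1/2}\Sigma(\theta)\Sigma_0^{-1/2},\qquad S_i=\partial_iS,\qquad D_i=\sigma_iS_i(\theta_0).
$$
Finally, let $w=\Sigma_0^{-1/2}(\eta+\epsilon)\sim N(0,I)$ and $L=-2\ell$.

### 4.1. Proof of Theorem 1.1

We use three lemmas. The first compares the matrices at $\theta$ with those at $\theta_0$, the second computes two traces at $\theta_0$, and the third expands the score.

**Lemma 4.1.** *We have $cI\preceq S\preceq CI$, $\ 0\preceq D_i\preceq CI$ and $\sigma_iS_i\succeq cD_i$. If $\alpha_i\ge1$, then $-CD_i\preceq\partial^\alpha S\preceq CD_i$.*

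**Lemma 4.2.** *We have $\operatorname{tr}D_i=O(n_i)$. If $n_i\to\infty$, then $\operatorname{tr}(D_i^2)/n_i\to\gamma_i$.*

**Lemma 4.3.** *Under (1.1), for all $\theta\in B$,*
$$
\partial_iL(\theta)=\sum_{j=1}^3J_{ij}(\theta)(\theta_j-\theta_{0,j})+W_i(\theta)+r_i(\theta), \tag{4.2}
$$
*where the $J_{ij}$ are nonrandom and the following hold.*

(a) *$J_{ii}\ge cn_i$, $\ |J_{ij}|\le Cn_{ij}$, $\ |\partial_jJ_{ii}|\le Cn_{ij}$, and $J_{ii}(\theta_0)=1+\operatorname{tr}(D_i^2)$.*

(b) *$\sup_B|W_i|=O_p(n_i^{1/2})$, $\ \sup_B|\partial_jW_i|=O_p(n_{ij}^{1/2})$, and $W_i(\theta_0)=-\sigma_i(w'D_iw-\operatorname{tr}D_i)$.*

(c) *$\sup_B|r_i|=O_p(n^\xi)$.*

To prove the theorem, put $d=\hat\theta-\theta_0$ and $Q=\sum_in_id_i^2$. By (a) and (4.1), $d'J(\theta)d\ge cQ$ for every $\theta\in B$. Since $d$ is bounded, (4.2) gives
$$
d'\nabla L(\theta_0+td)\ge ctQ-U_n(Q^{1/2}+n^\xi),\qquad 0\le t\le1, \tag{4.3}
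$$
where $U_n=O_p(1)$ does not depend on $t$. Integrating over $t$,
$$
0\ge L(\hat\theta)-L(\theta_0)\ge \tfrac c2Q-U_n(Q^{1/2}+n^\xi).
$$
Hence $Q=O_p(n^\xi)$. ∎

### 4.2. Proofs of Theorems 2.1 and 2.2

It suffices to prove Theorem 2.2. We first show that
$$
\nabla L(\hat\theta)=O_p(n^\xi). \tag{4.4}
$$

Under (C1), only the coordinates with $n_i\le n^\xi$ need attention. For these, (4.2) gives $\partial_iL(\hat\theta)=O_p(n_i+n^\xi)=O_p(n^\xi)$.

Under (C2), $(\theta-\hat\theta)'\nabla L(\hat\theta)\ge0$ for all $\theta\in\Theta$. Minimize the left side over a ball of radius $\tau>0$ centered at $\theta_0$ and contained in $\Theta$. This gives
$$
\tau|\nabla L(\hat\theta)|\le-d'\nabla L(\hat\theta).
$$
The right side is at most $U_n(Q^{1/2}+n^\xi)=O_p(n^\xi)$, by (4.3) with $t=1$. Thus (4.4) holds in both cases.

*Proof of (2.1).* Put
$$
e_i=n_i^{1/2}+n^\xi,\qquad u_i=\frac{n_id_i}{e_i},\qquad b_{ij}=\frac{n_{ij}e_j}{n_je_i}.
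$$
Then
$$
b_{ij}=e_j/e_i\le1\quad(j\ge i),\qquad b_{ij}\le(n_i/n_j)^{1/2}\to0\quad(j<i). \tag{4.5}
$$
Evaluate (4.2) at $\hat\theta$, divide by $e_i$ and use (4.4). The result is
$$
Gu=O_p(1),\qquad G_{ij}=\frac{J_{ij}(\hat\theta)\,e_j}{n_je_i}.
$$
By Lemma 4.3(a), $G_{ii}\ge c$ and $|G_{ij}|\le Cb_{ij}$. So $G$ is bounded and its entries below the diagonal tend to zero, whence $\det G\ge c^3-o(1)$. By Cramer's rule, $u=O_p(1)$, which is (2.1).

*Proof of (2.2).* Let $\mathcal I$ be the set of $i$ with $n^\xi=o(n_i^{1/2})$, and fix $i\in\mathcal I$. Then $n_i\to\infty$, $e_i\sim n_i^{1/2}$, and (4.5) gives $b_{ij}\to0$ for every $j\ne i$. Therefore
$$
n_{ij}|d_j|=b_{ij}e_i|u_j|
$$
is $O_p(n_i^{1/2})$ for $j=i$ and $o_p(n_i^{1/2})$ for $j\ne i$. By the mean value theorem, Lemma 4.3 and the bound $|d_j|\le C|d_j|^{1/2}$,
$$
|J_{ii}(\hat\theta)-J_{ii}(\theta_0)|\le C\sum_jn_{ij}|d_j|=o_p(n_i),
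$$
$$
|W_i(\hat\theta)-W_i(\theta_0)|\le O_p(1)\sum_j(n_{ij}|d_j|)^{1/2}=o_p(n_i^{1/2}).
$$
Hence (4.2), (4.4) and Lemma 4.2 yield
$$
(\gamma_i+o_p(1))\,n_i^{1/2}d_i=\sigma_in_i^{-1/2}(w'D_iw-\operatorname{tr}D_i)+o_p(1). \tag{4.6}
$$

For real numbers $t_i$, not all zero, let $A=\sum_{i\in\mathcal I}t_i\sigma_in_i^{-1/2}D_i$. Lemmas 4.1 and 4.2 give $\|A\|\to0$ and $0\le\operatorname{tr}(D_iD_j)\le Cn_{ij}$. Together with (4.1) and Lemma 4.2, this shows that $\operatorname{tr}(A^2)\to\sum t_i^2\gamma_i$.

In an eigenbasis of $A$, the variable $w'Aw-\operatorname{tr}A$ is a sum of independent centered terms. Their variances add up to $2\operatorname{tr}(A^2)$, and their third absolute moments add up to at most $C\|A\|\operatorname{tr}(A^2)\to0$. By Lyapunov's theorem and the Cramér–Wold device, the right sides of (4.6) converge jointly to independent $N(0,2\gamma_i)$ variables. This proves (2.2). ∎

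### 4.3. Proof of Proposition 3.1

The stated covariance is valid because its spectral density $\pi^{-1}\{(1+v^2)^{-1}-(16+v^2)^{-1}\}$ is positive. Let $\theta^*=(1,1,1)'$, so that $Z\sim N(0,\Sigma(\theta^*))$, and take $B$ to contain $\theta^*$ as well. By Lemmas 4.1 and 4.2,
$$
\mathrm E\,R(\Theta)\le C\operatorname{tr}(S(\theta^*)-I)\le C\operatorname{tr}D_3=O(n^{1/3}).
$$
So (1.1) holds with $\xi=1/3$. Theorem 1.1 shows that $\hat\theta_2\to1$ in probability, and hence $\partial_2L(\hat\theta)=0$ with probability tending to one.

The data also follow the model with true value $\theta^*$ and zero trend. We apply Lemma 4.3 to that model, with $\xi=0$, noting that $n_2=n^{2/3}$ and $n_3=n^{1/3}$. Suppose that $\hat\theta_1-1=O_p(n^{-1/2})$. Taking $i=2,1,3$ in turn in (4.2), and using $\hat\theta_3-1\ge1$, we obtain
$$
n_2(\hat\theta_2-1)=O_p(n^{1/3}),\qquad \partial_1L(\hat\theta)=O_p(n^{1/2}),\qquad \partial_3L(\hat\theta)\ge(c-o_p(1))n^{1/3}.
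$$

Write $\hat\theta_1=1\pm t^2$, where $0\le t=O_p(n^{-1/4})$. When $t<1/2$, the point $(1\pm(t+v)^2,\hat\theta_2,\hat\theta_3-v)'$ lies in $\Theta$ for small $v\ge0$. The right derivative of $L$ along this path at $v=0$ is
$$
\pm2t\,\partial_1L(\hat\theta)-\partial_3L(\hat\theta)\le O_p(n^{1/4})-(c-o_p(1))n^{1/3}.
$$
This is negative with probability tending to one, contradicting the definition of $\hat\theta$. ∎

## Appendix: Proofs of the lemmas

### A.1. Proof of Lemma 4.1

Identify $x=(x_0,\dots,x_{n-1})\in\mathbb C^n$ with $x(\omega)=\sum_kx_ke^{\mathrm ik\omega}$. For a real, even, continuous function $g$, define the Toeplitz matrix $T(g)$ by
$$
x^*T(g)y=\frac1{2\pi}\int_{-\pi}^{\pi}\overline{x(\omega)}\,y(\omega)\,g(\omega)\,d\omega .
$$
Thus $g\ge0$ implies $T(g)\succeq0$.

Put $\rho=e^{-\theta_3\Delta}$ and $\lambda_k=(\omega+2\pi k)/\Delta$. Then $\Sigma(\theta)=T(f_\theta)$, where
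$$
f_\theta(\omega)=\theta_1+\frac{\theta_2}{\theta_3}\,\frac{1-\rho^2}{|1-\rho e^{\mathrm i\omega}|^2}
=\theta_1+\frac1\Delta\sum_{k\in\mathbb Z}\frac{2\theta_2}{\theta_3^2+\lambda_k^2}. \tag{A.1}
$$
Indeed, both expressions have Fourier coefficients $\theta_11_{\{j=0\}}+(\theta_2/\theta_3)\rho^{|j|}$. For the first this is the Poisson kernel, and for the second it is the Fourier transform of the Cauchy density.

Let
$$
g_1=1,\qquad g_2=\frac1\Delta\sum_k\frac1{1+\lambda_k^2},\qquad g_3=\frac1\Delta\sum_k\frac1{(1+\lambda_k^2)^2}\le g_2 .
$$
Differentiate the series in (A.1) and compare term by term. Uniformly in $n$, $\omega$ and $\theta\in B$,
$$
c(g_1+g_2)\le f_\theta\le C(g_1+g_2),\qquad \sigma_i\partial_if_\theta\ge cg_i,\qquad |\partial^\alpha f_\theta|\le Cg_i\quad(\alpha_i\ge1).
$$
Use these bounds at $\theta$ and at $\theta_0$, apply $T$, and multiply on both sides by $\Sigma_0^{-1/2}$. This gives every inequality in the lemma. ∎

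### A.2. Proof of Lemma 4.2

Fix $i$ and work at $\theta=\theta_0$. Put $f=f_{\theta_0}$, $h=\sigma_i\partial_if_{\theta_0}$ and $q=h/f$, so that $0\le q\le C$. We claim that
$$
\operatorname{tr}(D_i^a)=\frac n{2\pi}\int_{-\pi}^{\pi}q(\omega)^a\,d\omega+O(1),\qquad a=1,2. \tag{A.2}
$$

Let $\nu$ be the uniform probability measure either on $[-\pi,\pi]$ or on a grid $\{t+2\pi k/n:0\le k<n\}$. Consider the Hermitian forms $\int\bar xyf\,d\nu$ and $\int\bar xyh\,d\nu$ on $\mathbb C^n$. The first is an inner product for each $\nu$.

Let $V$ be the $(n-2)$-dimensional space of those $x$ which, as polynomials in $e^{\mathrm i\omega}$, are divisible by $(1-\rho e^{\mathrm i\omega})^2$. By the first expression in (A.1), both $|1-\rho e^{\mathrm i\omega}|^4f$ and $|1-\rho e^{\mathrm i\omega}|^4h$ are trigonometric polynomials of degree at most two. So for $x,y\in V$, both integrands are trigonometric polynomials of degree at most $n-1$. Every $\nu$ integrates such a polynomial to its constant term. Hence the two forms, restricted to $V$, do not depend on $\nu$.

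Choose a basis of $V$ that is orthonormal for the first form. For each $\nu$, complete it to an orthonormal basis of $\mathbb C^n$, and let $A_\nu$ be the matrix of the second form in this basis. Then $0\preceq A_\nu\preceq CI$, and the matrices $A_\nu$ agree outside their last two rows and columns. Each row and column has Euclidean norm at most $C$. Therefore $\operatorname{tr}A_\nu$ and $\operatorname{tr}(A_\nu^2)=\sum_{j,k}|(A_\nu)_{jk}|^2$ vary with $\nu$ by at most a constant.

For the continuous measure, $A_\nu$ is similar to $T(f)^{-1}T(h)$, and hence to $D_i$. For a grid, the values of $x$ at the grid points are coordinates that diagonalize both forms, so $A_\nu$ has eigenvalues $q(t+2\pi k/n)$. Averaging over $t\in[-\pi,\pi]$ proves (A.2).

Now substitute $\omega=n_iv/n$, where $n_i/n$ equals $1,\Delta^{1/2},\Delta$ for $i=1,2,3$. The main term of (A.2) becomes
$$
\frac{n_i}{2\pi}\int_{|v|\le\pi n/n_i}q(n_iv/n)^a\,dv .
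$$
On this range, $q(n_iv/n)\le C/(1+v^2)$:

- For $i=1$, this follows from $q\le C$.
- For $i=2$, use also $q\le Cg_2\le C\Delta/\omega^2=C/v^2$.
- For $i=3$, use $q\le Cg_3/g_2\le C/(1+\lambda_0^2)$, which holds because $|\lambda_k|\ge|\lambda_0|=|v|$.

Taking $a=1$ gives $\operatorname{tr}D_i=O(n_i)$.

For $|\omega|\le\pi$, the terms with $k\ne0$ in (A.1) contribute $O(\Delta)$ to $f$ and to $\partial_2f$, and $O(\Delta^3)$ to $\partial_3f$. So for $v\ne0$ and $i=1,2,3$ respectively, $q(n_iv/n)$ tends to
$$
\frac1{\theta_{0,1}}\quad(|v|\le\pi),\qquad \frac2{\theta_{0,1}v^2+2\theta_{0,2}},\qquad \frac{2\theta_{0,3}}{\theta_{0,3}^2+v^2}.
$$
Since $\int_{\mathbb R}(1+v^2)^{-2}dv=\pi/2$, the squares of these functions have integrals $2\pi\gamma_1$, $2\pi\gamma_2$ and $2\pi\gamma_3$. Dominated convergence with $a=2$ completes the proof. ∎

### A.3. Proof of Lemma 4.3

We use two elementary bounds. First, $-D\preceq A\preceq D$ implies $\|A\|_1\le\operatorname{tr}D$, as one sees in an eigenbasis of $A$. Lemmas 4.1 and 4.2 therefore give
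$$
\|S^{-1}\|\le C,\qquad \|\partial^\alpha S\|\le C,\qquad \|\partial^\alpha S\|_1\le Cn_i\quad(\alpha_i\ge1). \tag{A.3}
$$
Thus a product of a fixed number of matrices of bounded operator norm has trace norm $O(n_i)$ as soon as one factor is a derivative of $S$ involving $\theta_i$, or an average of such derivatives.

Second, a smooth function on $[a,b]$ satisfies $|\phi(x)|\le\int_a^b\{|\phi|/(b-a)+|\phi'|\}$. Apply this in each of the three coordinates and take expectations. For a smooth random function $\phi$ on $B$, we get
$$
\mathrm E\sup_B|\phi|\le C\max_{\beta\in\{0,1\}^3}\ \sup_{\theta\in B}\mathrm E|\partial^\beta\phi(\theta)|. \tag{A.4}
$$
The same holds for conditional expectations.

*Decomposition of $L$.* Let $\tilde X=\Sigma_0^{-1/2}X$, and let the columns of $N$ be an orthonormal basis of the orthogonal complement of the column space of $\tilde X$. Define
$$
P(\theta)=N(N'SN)^{-1}N'=S^{-1}-S^{-1}\tilde X(\tilde X'S^{-1}\tilde X)^{-1}\tilde X'S^{-1}.
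$$
The two expressions agree because each, multiplied on both sides by $S^{1/2}$, is the orthogonal projector onto the column space of $S^{1/2}N$. They show that
$$
\partial_iP=-PS_iP,\qquad \|P\|\le C,\qquad \|S^{-1}-P\|_1\le C(p_n+1), \tag{A.5}
$$
and that $\Sigma^{-1}(I-M)=\Sigma_0^{-1/2}P\Sigma_0^{-1/2}$.

Put $m=NN'\Sigma_0^{-1/2}\mu_0$. Since $NN'=P(\theta_0)$, we have $|m|^2\le R(\Theta)$. The quadratic term of $L$ equals $(m+w)'P(m+w)$. Hence, up to a constant, $L=K+H+F$, where
$$
K=\log\det S+\operatorname{tr}S^{-1},\qquad H=w'S^{-1}w-\operatorname{tr}S^{-1},
$$
$$
F=w'(P-S^{-1})w+2m'Pw+m'Pm .
$$

Let $\bar S_j(\theta)=\int_0^1S_j(\theta_0+t(\theta-\theta_0))\,dt$. Then
$$
\partial_iK=\operatorname{tr}\{S^{-1}S_iS^{-1}(S-I)\},\qquad S-I=\sum_j(\theta_j-\theta_{0,j})\bar S_j .
$$
So (4.2) holds exactly with
$$
J_{ij}=\operatorname{tr}(S^{-1}S_iS^{-1}\bar S_j)+1_{\{i=j\}},\qquad W_i=\partial_iH,\qquad r_i=\partial_iF-(\theta_i-\theta_{0,i}).
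$$
The term $1_{\{i=j\}}$ is included only to cover the case $\delta=0$, in which $n_3=1$. The stated values of $J_{ii}(\theta_0)$ and $W_i(\theta_0)$ follow from $S(\theta_0)=I$.

*Proof of (a).* The product in $J_{ij}$, and each product in $\partial_jJ_{ii}$, has a factor differentiated in $\theta_i$ and a factor differentiated in $\theta_j$, possibly the same one. Both upper bounds thus follow from (A.3).

By Lemma 4.1, $\sigma_iS_i\succeq cD_i$, $\ \sigma_i\bar S_i\succeq cD_i$ and $S^{-1}\succeq cI$. The product of two positive semidefinite matrices has nonnegative trace, so we may replace one factor at a time:
$$
J_{ii}-1\ge c^2\operatorname{tr}(S^{-1}D_iS^{-1}D_i)\ge c^4\operatorname{tr}(D_i^2).
$$
If $n_i\to\infty$, Lemma 4.2 gives $J_{ii}\ge cn_i$. Otherwise $n_i=1$ and $J_{ii}\ge1$.

*Proof of (b).* The derivative $\partial^\alpha(S^{-1})$ is a signed sum of products
$$
S^{-1}(\partial^{\alpha^{(1)}}S)S^{-1}\cdots(\partial^{\alpha^{(k)}}S)S^{-1},\qquad \alpha^{(1)}+\dots+\alpha^{(k)}=\alpha. \tag{A.6}
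$$
Whenever $\alpha_i\ge1$, (A.3) therefore gives
$$
\mathrm E(\partial^\alpha H)^2=2\operatorname{tr}\{(\partial^\alpha S^{-1})^2\}\le2\|\partial^\alpha S^{-1}\|\,\|\partial^\alpha S^{-1}\|_1\le Cn_i .
$$
If also $\alpha_j\ge1$, the bound improves to $Cn_{ij}$. Now apply (A.4) to $\partial_iH$ and to $\partial_j\partial_iH$.

*Proof of (c).* By (A.5), $\partial^\alpha P$ is the same signed sum of products (A.6), with $P$ in place of $S^{-1}$. Exchanging these factors one at a time gives
$$
\|\partial^\alpha P\|\le C,\qquad \|\partial^\alpha(P-S^{-1})\|_1\le C(p_n+1).
$$
Given $(X,\mu_0)$, the vector $w$ is standard normal. For a fixed symmetric $A$, we have $\mathrm E|w'Aw|\le\|A\|_1$ and $\mathrm E|m'Aw|\le\|A\||m|$. Hence
$$
\mathrm E\big(|\partial^\alpha F|\ \big|\ X,\mu_0\big)\le C(p_n+1+|m|+|m|^2)\le C(1+R(\Theta)).
$$
Apply (A.4) and Markov's inequality conditionally on $(X,\mu_0)$. This gives $\sup_B|\partial_iF|=O_p(1+R(\Theta))=O_p(n^\xi)$. Since $\theta_i-\theta_{0,i}$ is bounded, (c) follows. ∎
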